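\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\newcommand{\val}[1]{[\![ #1 ]\!]}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\intr}{\mathit{int}}
\newcommand{\M}{\hat{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Base}{\mathsf{AE}}
\newcommand{\SEL}{\mathsf{SEL}_{K,\Box,B}}
\newcommand{\EL}{\mathsf{EL}_{K,\Box}}

\title{Knowledge, Knowability, and Belief as Truth Almost Everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bjorndahl and \"Ozg\"un axiomatize a logic of knowledge, knowability, and belief in which a proposition is believed when it fails only on a nowhere dense set of the worlds compatible with the evidence. We extend their completeness theorem from this one notion of negligibility to every topological notion of negligibility on Cantor space. For each proper ideal invariant under homeomorphisms, we give a sound and complete system with finitely many axiom schemes. Exactly seven individual logics and one infinite sequence of logics arise, and exactly three of them are strongly complete. It follows that the nowhere dense sets form the only nontrivial invariant ideal that validates the revised Stalnaker postulates and has a compact logic. On every Polish space without isolated points, we also obtain strongly complete axiomatizations of belief as truth with probability one, as truth outside a closed null set, and as truth outside a meager set.
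\end{abstract}

\section{Introduction}

An agent can be certain of something that her evidence does not guarantee. One way to make sense of this is to say that she disregards the possibilities in which she is wrong, because there are too few of them. Knowledge is then truth everywhere, and belief is truth almost everywhere. Mathematics offers many readings of ``almost everywhere'', so this is less a theory of belief than a family of theories.

Bjorndahl and \"Ozg\"un \cite{BO} arrive at one member of the family by an axiomatic route. They reformulate Stalnaker's postulates \cite{Stal} in a language that separates knowledge from knowability, and add two principles of their own, weak factivity and confident belief. Their main theorem says that the resulting system $\SEL$ is sound and complete when the negligible sets are the \emph{nowhere dense} ones. Baltag et al.\ \cite{BBOS} had reached the same interpretation from a different starting point.

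We ask what becomes of this theorem when the negligible sets form some other ideal. Our main result (Theorem \ref{thm:main}) answers the question for every proper ideal on Cantor space that depends only on the topology, in the sense of being invariant under homeomorphisms. Cantor space is the space of infinite streams of binary observations, and so is a basic setting for inquiry. We assume neither that the ideal is definable nor that it is closed under countable unions. In each case we axiomatize the logic and decide whether strong completeness is possible.

The system $\SEL$ is one entry in this classification, and the classification singles it out (Corollary \ref{cor:unique}). Suppose that an invariant notion of belief differs from knowledge, obeys the reformulated Stalnaker postulates, and has a compact logic. Then it is the notion studied in \cite{BO}. Under these hypotheses, the two additional principles need not be postulated at all.

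We also treat measure and category on arbitrary Polish spaces without isolated points, including $\mathbb{R}^{n}$ (Theorem \ref{thm:polish}). The logics that appear there are exactly the three obtained from $\SEL$ by deleting responsible belief, confident belief, or both.

Completeness for a fixed space goes back to McKinsey and Tarski \cite{MT}; see \cite{BBF} for versions concerning evidence logics. Kremer \cite{Kre} proved strong completeness of $\mathsf{S4}$ over metric spaces without isolated points. Goldblatt and Hodkinson \cite{GH} added the universal modality in the zero-dimensional case, and their theorem already covers the two entries of our classification in which belief is definable. The classification is similar in spirit to that of the logics of metric spaces in \cite{BGL}, except that we fix the space and vary the ideal. Measure and category have also been used to interpret modal logic in algebras of sets taken modulo null or meager sets \cite{FD,Lan,BFD}. We take no quotient: negligible possibilities still count for knowledge and knowability, and only belief ignores them.

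Section \ref{sec:setup} introduces the systems and the semantics. Section \ref{sec:polish} deals with measure and category. Section \ref{sec:inv} contains the classification, and Section \ref{sec:dis} concludes.

\section{Knowledge, Knowability, and Negligible Sets} \label{sec:setup}

Formulas are built from countably many primitive propositions using $\lnot$, $\land$, and the modalities $K$ (knowledge), $\Box$ (knowability), and $B$ (belief). We write $\M$ for $\lnot K\lnot$ and $\Diamond$ for $\lnot\Box\lnot$.

\subsection{The system of Bjorndahl and \"Ozg\"un}

Let $\EL$ consist of $\mathsf{S5}$ for $K$, $\mathsf{S4}$ for $\Box$, and the scheme $K\phi\to\Box\phi$. Let $\Base$ (for ``almost everywhere'') be $\EL$ together with the first four schemes of Table \ref{tbl:old}. Necessitation for $B$ follows from (KB), so all three modalities are normal.

\begin{table}[htp]
\centering
\begin{tabular}{lll}
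\toprule
(K$_B$) & $B(\phi\to\psi)\to(B\phi\to B\psi)$ & Distribution of belief\\
(sPI) & $B\phi\to KB\phi$ & Strong positive introspection\\
(KB) & $K\phi\to B\phi$ & Knowledge implies belief\\
(wF) & $B\phi\to\Diamond\phi$ & Weak factivity\\
\midrule
(RB) & $B\phi\to B\Box\phi$ & Responsible belief\\
(CB) & $B(\Box\phi\lor\Box\lnot\Box\phi)$ & Confident belief\\
\bottomrule
\end{tabular}
\caption{The belief schemes of \cite{BO}} \label{tbl:old}
\end{table}

In this notation $\SEL=\Base+\text{(RB)}+\text{(CB)}$. This system proves $B\phi\leftrightarrow K\Diamond\Box\phi$ \cite[Proposition 3]{BO}.

\subsection{Ideal models}

An \textbf{ideal} on a topological space $X$ is a nonempty family $\I$ of subsets of $X$ closed under subsets and finite unions. It is \textbf{proper} if $X\notin\I$, and \textbf{codense} if it contains no nonempty open set. We write $\N$ for the ideal of nowhere dense sets.

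Given a valuation $v$, formulas are evaluated at \textbf{scenarios} $(x,U)$, where $U$ is open and $x\in U$. Put $\val{\phi}^{U}=\{x\in U:(x,U)\models\phi\}$. The Boolean clauses are standard, and
\[
\begin{array}{lcl}
(x,U)\models p & \text{iff} & x\in v(p)\\
(x,U)\models K\phi & \text{iff} & \val{\phi}^{U}=U\\
(x,U)\models \Box\phi & \text{iff} & x\in\intr(\val{\phi}^{U})\\
(x,U)\models B\phi & \text{iff} & U\setminus\val{\phi}^{U}\in\I.
\end{array}
\]
For $\I=\N$ this is the semantics of \cite{BO}.

\begin{theorem}[\cite{BO}] \label{thm:BO}
A formula is provable in $\SEL$ if and only if it is valid in $(X,\N)$ for every topological space $X$.
\end{theorem}

A set of formulas is \textbf{satisfiable} in $(X,\I)$ if it is true at some scenario under some valuation. A system is \textbf{complete} for $(X,\I)$ if every consistent formula is satisfiable there, and \textbf{strongly complete} if every consistent set is. The logic of $(X,\I)$ is \textbf{compact} if every finitely satisfiable set is satisfiable. Without compactness, no finitary system can be both sound and strongly complete.

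\begin{lemma} \label{lem:sound}
If $\I$ is codense, then $\Base$ is sound for $(X,\I)$. If $\I$ contains the closure of each of its members, then \textup{(RB)} is valid. If $\N\subseteq\I$, then \textup{(CB)} is valid.
\end{lemma}

\begin{proof}
The system $\EL$ and the schemes (K$_B$), (sPI), (KB) are valid for any ideal. If (wF) fails, then $U\setminus\val{\phi}^{U}$ is a member of $\I$ with nonempty interior. For (RB), note that $U\setminus\val{\Box\phi}^{U}\subseteq\cl(U\setminus\val{\phi}^{U})$. The disjunction in (CB) fails only on the boundary of an open set.
\end{proof}

\subsection{Relational models and realizations}

A \textbf{frame} $(W,R,Z)$ consists of a nonempty set $W$, a preorder $R$, and a set $Z\subseteq W$ that meets $R[w]=\{w':wRw'\}$ for every $w$. If $wRw'$, we say that $w$ \emph{sees} $w'$, or that $w'$ lies \emph{above} $w$. A \emph{cluster} is a class of points that all see one another; it is \emph{proper} if it has more than one point. A point is \emph{maximal} if it sees only its own cluster, and \emph{null} if it lies outside $Z$.

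A valuation makes a frame into a \textbf{relational model}, in which $K$ quantifies over $W$, $\Box$ over $R[w]$, and $B$ over $Z$. We write $[\psi]$ for the set of points where $\psi$ holds.

Let $\Lambda$ extend $\Base$ by axiom schemes, and let $\Gamma$ be maximally $\Lambda$-consistent. The \textbf{canonical model of $\Gamma$} has as its points the maximally consistent sets that include $\{\psi:K\psi\in\Gamma\}$. The relation $R$ is the usual canonical relation for $\Box$, and $Z$ consists of the points that include $\{\psi:B\psi\in\Gamma\}$.

\begin{lemma} \label{lem:can}
The canonical model is a relational model in which $[\psi]=\{\Delta\in W:\psi\in\Delta\}$. The sets $[\psi]$ form a clopen base for a compact metrizable topology in which $Z$ and each $R[\Delta]$ are closed. If $\Lambda$ contains \textup{(RB)}, then $Z$ is upward closed. If $\Lambda$ contains \textup{(CB)}, then every point of $Z$ is maximal.
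\end{lemma}

\begin{proof}
The claims about $K$, $\Box$, and the topology are standard \cite{CZ}. All points contain the same formulas of the form $K\psi$, and hence, by (sPI), the same formulas of the form $B\psi$. If $B\psi\notin\Gamma$, then $\{\chi:B\chi\in\Gamma\}\cup\{\lnot\psi\}$ is consistent, and by (KB) its maximally consistent extensions lie in $W$. This gives the clause for $B$.

By (wF), the set $\{\chi:\Box\chi\in\Delta\}\cup\{\chi:B\chi\in\Delta\}$ is consistent, so each $\Delta$ sees a point of $Z$. The claim about (RB) is immediate. Under (CB), a point $\Delta\in Z$ contains every formula $\Diamond\Box\psi\to\Box\psi$, so $\Delta R\Delta'$ implies $\Delta' R\Delta$.
\end{proof}

A \textbf{realization} of a relational model in $(X,\I)$ is a map $g\colon U\to W$, defined on an open set $U$, such that for every formula $\psi$:
\begin{itemize}
\item[(G1)] $g^{-1}[\Diamond\psi]=U\cap\cl(g^{-1}[\psi])$;
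\item[(G2)] $g^{-1}[\psi]$ is nonempty whenever $[\psi]$ is;
\item[(G3)] $g^{-1}[\psi]\in\I$ if and only if $[\psi]\cap Z=\emptyset$.
\end{itemize}

\begin{lemma} \label{lem:truth}
If $g$ is a realization and $v(p)=g^{-1}[p]$, then $\val{\psi}^{U}=g^{-1}[\psi]$ for all $\psi$. For formulas without $B$, conditions \textup{(G1)} and \textup{(G2)} suffice.
\end{lemma}

\begin{proof}
Use induction on formulas. The steps for $\Box\psi$, $K\psi$, and $B\psi$ are (G1), (G2), and (G3), applied to $\lnot\psi$.
\end{proof}

This already shows that the reduction of belief to knowledge and knowability cannot be carried over to other ideals.

\begin{proposition} \label{pro:def}
Let $\I$ be a codense ideal on a $T_1$ space $X$ without isolated points. Then $Bp$ is equivalent in $(X,\I)$ to a formula without $B$ if and only if $\I=\{\emptyset\}$ or $\I=\N$.
\end{proposition}

\begin{proof}
In these two cases $Bp$ is equivalent to $Kp$ and to $K\Diamond\Box p$, respectively. For the converse, suppose that $Bp$ has such an equivalent, and make all other primitive propositions false.

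Suppose that $A\in\I$ is dense in a nonempty open set $U$. Then $U\setminus A$ is also dense in $U$. Whether $p$ denotes $U\setminus A$ or $U\cap A$, the evident map onto a two-point cluster, with $p$ true at one point, satisfies (G1) and (G2). By Lemma \ref{lem:truth}, $Bp$ has the same truth value under both valuations. It is true under the first, so $U\setminus A\in\I$ and hence $U\in\I$, a contradiction. Thus $\I\subseteq\N$.

Similarly, whenever $p$ denotes the complement of a nonempty closed nowhere dense set, the evident map from $X$ onto a two-point chain satisfies (G1) and (G2). So $\I$ contains either all such sets or none. If it contains none, it contains no singleton, and $\I=\{\emptyset\}$.
\end{proof}

\section{Measure and Category} \label{sec:polish}

A measure has \emph{full support} if every nonempty open set has positive measure. Atoms are allowed in the following theorem.

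\begin{theorem} \label{thm:polish}
Let $X$ be a nonempty Polish space without isolated points, and let $\mu$ be a Borel probability measure on $X$ with full support. In each of the following cases, the system is sound and strongly complete for $(X,\I)$.
\begin{enumerate}
\item $\Base$, when $\I$ is the ideal of $\mu$-null sets.
\item $\Base+\textup{(RB)}$, when $\I$ is the ideal of sets with $\mu$-null closure.
\item $\Base+\textup{(CB)}$, when $\I$ is any codense ideal properly containing $\N$, such as the ideal of meager sets.
\end{enumerate}
\end{theorem}

The first two parts apply to Lebesgue measure on $\mathbb{R}^{n}$, which has the same null sets as a Gaussian measure. The system in the second part is one of the weaker logics of \cite{BO}, where it is interpreted by adding a doxastic range to each scenario. Here it needs no such parameter.

All three parts rest on one construction. Its last step, which takes a limit along an ascending sequence of points of the canonical model, adapts an idea of Kremer \cite{Kre}.

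\begin{lemma} \label{lem:build}
Let $X$ and $\mu$ be as above, and let $(W,R,Z)$ be the canonical model of $\Gamma$. There are disjoint nonempty open sets $U_0,U_1,\dots$ with union $U$, points $w_0,w_1,\dots\in W$, and a map $g\colon U\to W$ such that:
\begin{enumerate}
\item[(a)] $g$ satisfies \textup{(G1)} and \textup{(G2)}, and takes the value $\Gamma$;
\item[(b)] $\mu(\partial U)=0$, and $g(y)\in Z$ for almost all $y\in U$;
\item[(c)] the $w_j$ that lie in $Z$ are dense in $Z$, and for each of them $g^{-1}(w_j)$ includes a compact set of positive measure;
\item[(d)] $g(U_j)\subseteq R[w_j]$, and the open sets that $g$ maps into $R[z]$ for some $z\in Z$ have dense union in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a totally bounded compatible metric $d$. Nonempty open sets are uncountable, so the points that are not atoms of $\mu$ are dense. Call a nonempty regular open set a \emph{cell} if its boundary has measure zero. If $O\neq X$ is nonempty and open, then
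\[
\intr\,\cl\,\{y:d(y,X\setminus O)>r\}
\]
is a cell with closure inside $O$ for all but countably many small $r>0$. These cells increase to $O$ as $r$ decreases to $0$.

Choose disjoint cells $U_j$ that converge to a non-atom lying outside all of them. Then $\mu(\partial U)=0$. Choose the $w_j$ so that they include $\Gamma$, a dense subset of $W$, and a dense subset of $Z$. If $w_j\notin Z$, let $N_j\subseteq U_j$ consist of a single non-atom. If $w_j\in Z$, let $N_j\subseteq U_j$ be a compact set of positive measure that avoids some countable dense set of non-atoms. In both cases $N_j$ is closed and nowhere dense.

Call a pair $(f,G)$ \emph{admissible} if $f\colon U\to W$, the set $G\subseteq U$ is open, and:
\begin{itemize}
\item[(A1)] each $f^{-1}[\Diamond\psi]$ is closed in $U$;
\item[(A2)] $f$ is locally constant on $G$;
\item[(A3)] each $y\in U$ lies in the closure of $\{y'\in G:f(y')=f(y)\}$.
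\end{itemize}
We begin with the admissible pair in which $f_0=w_j$ on $U_j$ and $G_0=U\setminus\bigcup_j N_j$.

A \emph{move} changes an admissible pair $(f,G)$ as follows. Take finitely many cells $H_i$ whose closures are disjoint and contained in $G$, and such that $f$ has a constant value $u_i$ on $\cl(H_i)$. Take non-atoms $d_i\in H_i$ and points $u_i'\in R[u_i]$. Change $f$ to $u_i'$ on $H_i$, and remove $d_i$ and $\partial H_i$ from $G$.

The result is admissible. The complement of $[\Diamond\psi]$ is upward closed, so its preimage can change only by gaining some of the open sets $H_i$. This gives (A1), and (A2) is clear. Condition (A3) is unaffected outside the sets $\cl(H_i)$. It holds on $H_i$ because $d_i$ is not isolated. It holds at $y\in\partial H_i$ because the old map is constant near $y$, and $y$ is a limit of points outside $\cl(H_i)$ by regularity.

We obtain $(f_{k+1},G_{k+1})$ from $(f_k,G_k)$ by moves of two kinds. Assign formulas to the odd numbers so that each formula occurs infinitely often.
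\begin{itemize}
\item If $k$ is odd and is assigned $\psi$, consider the open set $O=G_k\cap f_k^{-1}[\Diamond\psi]$. Choose finitely many non-atoms $d_i\in O$ so that each point of $O$ is within $1/k$ of one of them. Use small cells around the $d_i$, and choose $u_i'\in[\psi]$.
\item If $k$ is even, note that $G_k$ is a countable disjoint union of open sets on which $f_k$ is constant. Choose cells in finitely many of these sets, with total measure greater than $\mu(G_k)-2^{-k}$, and choose $u_i'\in Z$.
\end{itemize}
Let $g(y)$ be the limit of a convergent subsequence of $(f_k(y))_k$, chosen in $Z$ if $f_k(y)\in Z$ infinitely often. Then $f_k(y)\,R\,g(y)$ for all $k$, and $g(y)=f_k(y)$ whenever $y\notin G_k$.

Since $[\Diamond\psi]$ is clopen and downward closed,
\[
g^{-1}[\Diamond\psi]=\bigcap_k f_k^{-1}[\Diamond\psi].
\]
This set is closed in $U$ and includes $g^{-1}[\psi]$. Conversely, let $y$ belong to it, and let $k$ be assigned $\psi$. By (A3), $y$ is in the closure of the set $O$ used at step $k$. So $y$ is at distance at most $1/k$ from some $d_i$, and $g(d_i)\in[\psi]$. As $k$ can be arbitrarily large, (G1) follows. Since $g=w_j$ on $N_j$, we also have (c) and the rest of (a).

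Each move removes a set of measure zero from $G$. By the Borel--Cantelli lemma, almost every point of $G_0$ therefore lies in a cell at all but finitely many even steps. Together with the choice of the $N_j$, this gives (b). It also shows that the cells used at even steps have dense union in $U$, since $G_0$ is dense and $\mu$ has full support. Each such cell is mapped into $R[u_i']$ with $u_i'\in Z$, and $U_j$ is mapped into $R[w_j]$. This gives (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polish}]
Soundness is Lemma \ref{lem:sound}. By Lemma \ref{lem:truth}, it suffices to realize the canonical model of any maximally consistent $\Gamma$ by a map that takes the value $\Gamma$.

(1) Take $g$ from Lemma \ref{lem:build}. Conditions (b) and (c) give (G3).

(2) Use the same construction. If $[\psi]$ meets $Z$, then $g^{-1}[\psi]\notin\I$ by (c). Otherwise $[\Diamond\psi]$ also misses $Z$, because $Z$ is upward closed. The closure of $g^{-1}[\psi]$ lies in $g^{-1}[\Diamond\psi]\cup\partial U$, which has measure zero by (b).

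(3) There is a countable set $Q\in\I$ that is dense in some nonempty open set $X_0$. Apply Lemma \ref{lem:build} to $X_0$, with any measure of full support, and fix $x$ with $g(x)=\Gamma$. Let $O$ be the set of points having a neighborhood that $g$ maps into a single maximal cluster. Points of $Z$ are maximal, so $O$ is open and dense in $U$ by (d). It is partitioned into the nonempty open sets of the form $O\cap U_j\cap g^{-1}(T)$, where $T$ is a maximal cluster. If $w_j\in Z$, then $U_j$ is one of these pieces.

Define $\tilde g$ to agree with $g$ at $x$ and outside $O$. On the remainder $P$ of a piece with cluster $T$, proceed as follows. Split $Q\cap P$ into infinitely many sets dense in $P$, and make $\tilde g$ constant on each, so that the values are dense in $T$. Send $P\setminus Q$ to a single point of $T\cap Z$, namely $w_j$ if $w_j\in Z$.

The points $\tilde g(y)$ and $g(y)$ always lie in the same cluster, so $\tilde g^{-1}[\Diamond\psi]=g^{-1}[\Diamond\psi]$. By construction, $g^{-1}[\psi]\subseteq\cl(\tilde g^{-1}[\psi])$. Hence $\tilde g$ satisfies (G1) and (G2). If $[\psi]$ misses $Z$, then
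\[
\tilde g^{-1}[\psi]\subseteq Q\cup\{x\}\cup(U\setminus O)\in\I.
\]
Otherwise, by (c), $\tilde g^{-1}[\psi]$ includes some $U_j\setminus(Q\cup\{x\})$. This set is not in $\I$, because $\I$ is codense.
\end{proof}

\section{Invariant Notions of Belief} \label{sec:inv}

Let $\C=2^{\omega}$ be Cantor space. An ideal on $\C$ is \textbf{invariant} if it is closed under images by homeomorphisms of $\C$.

For $A\subseteq\C$, let $A'$ be the set of limit points of $A$ in $\C$, and let $A^{(\alpha)}$ denote the iterated derivatives. The set $A$ is \emph{discrete} if $A\cap A'=\emptyset$, \emph{perfect} if $A=A'\neq\emptyset$, and \emph{scattered} if each of its nonempty subsets has an isolated point. Sets with countable closure are scattered, and scattered sets are countable and nowhere dense. For $n\geq0$, put
\[
\I_n=\{A\subseteq\C:A^{(n)}=\emptyset\}.
\]
Thus $\I_0=\{\emptyset\}$, and $\I_1$ is the ideal of finite sets. An ideal is \textbf{thin} if it contains no perfect set.

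Thin ideals validate principles that do not appear in \cite{BO}. To state them, put
\[
\gamma(\phi)\;=\;\phi\to\Diamond\bigl(\phi\land\Box(\Diamond\phi\to\phi)\bigr).
\]
This is a form of Grzegorczyk's axiom, whose connection with scattered spaces is well known \cite{BMM}. Given $\psi,\phi_0,\phi_1,\dots$, also put
\[
\rho_0=\psi,\qquad \rho_{k+1}=\phi_k\land\Diamond(\lnot\phi_k\land\rho_k).
\]
Each scheme in Table \ref{tbl:new} restricts the set of worlds in which a belief can be mistaken.

\begin{table}[htp]
\centering
\begin{tabular}{lll}
\toprule
(ND) & $B\phi\to\Diamond\Box\phi$ & Nowhere dense error\\
(LS) & $B\lnot(\Box\psi\land\Diamond\chi)\to\gamma(\phi\land\Box\psi\land\Diamond\chi)$ & Locally closed error is scattered\\
(SE) & $B\lnot\phi\to\gamma(\phi)$ & Scattered error\\
(SC) & $B\lnot\psi\to\gamma(\phi\land\Diamond\psi)$ & Scattered closure\\
(R$_n$) & $B\lnot\psi\to\lnot\rho_n$ & Bounded rank\\
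\bottomrule
\end{tabular}
\caption{Additional axiom schemes for thin ideals} \label{tbl:new}
\end{table}

\begin{table}[htp]
\centering
\small
\begin{tabularx}{\textwidth}{l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}Xl}
\toprule
Row & Condition on $\I$ & Example & System\\
\midrule
1 & $\I=\N$ & nowhere dense sets & $\SEL$\\
\addlinespace
2 & $\I\supsetneq\N$ & meager sets & $\Base$ + (CB)\\
\midrule
3 & thin; some member is somewhere dense & countable sets & $\Base$ + (LS)\\
\addlinespace
4 & thin; all members are nowhere dense, but not all are scattered & countable nowhere dense sets & $\Base$ + (LS) + (ND)\\
\addlinespace
5 & all members are scattered, but not all have countable closure & scattered sets & $\Base$ + (SE)\\
\addlinespace
6 & all closures of members are countable, but not all lie in $\I$ & finite unions of discrete sets with countable closure & $\Base$ + (SC)\\
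\addlinespace
7 & all closures of members are countable and lie in $\I$; $\I\neq\I_n$ for all $n$ & sets with countable closure & $\Base$ + (RB) + (SE)\\
\addlinespace
$8_n$ & $\I=\I_n$ \ $(n\geq0)$ & finite sets, for $n=1$ & $\Base$ + (RB) + (R$_n$)\\
\bottomrule
\end{tabularx}
\caption{The logics of the proper invariant ideals on Cantor space} \label{tbl:class}
\end{table}

\begin{theorem} \label{thm:main}
Let $\I$ be a proper invariant ideal on $\C$.
\begin{enumerate}
\item Exactly one row of Table \ref{tbl:class} applies to $\I$, and the system in that row is sound and complete for $(\C,\I)$. Different rows give different logics.
\item In rows $1$, $2$, and $8_0$, the system is strongly complete. In every other row, the logic is not compact.
\end{enumerate}
\end{theorem}

The examples show that every row occurs.\footnote{For row 6, an induction shows that a space that is the union of $n$ discrete subspaces has empty $n$th derivative. So the ideal in the example contains the isolated points of a copy of $\omega^{\omega}+1$, but not their closure.} Completeness for the first row implies the completeness half of Theorem \ref{thm:BO}. The remaining rows supply a converse.

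\begin{corollary} \label{cor:unique}
For a proper invariant ideal $\I\neq\{\emptyset\}$ on $\C$, the following are equivalent:
\begin{enumerate}
\item $\I=\N$;
\item the logic of $(\C,\I)$ is $\SEL$;
\item belief is definable in $(\C,\I)$ from knowledge and knowability;
\item \textup{(RB)} is valid in $(\C,\I)$, and the logic of $(\C,\I)$ is compact.
\end{enumerate}
\end{corollary}

We first determine which sets an invariant ideal must contain. We then construct finite relational models for the thin rows, and realize those models in $\C$.

\subsection{Invariant ideals}

Every perfect subset of $\C$, and in particular every nonempty clopen subset, is homeomorphic to $\C$. Every uncountable Borel subset includes a perfect set. We also use four classical results.
\begin{itemize}
\item[(F1)] Every homeomorphism between closed nowhere dense subsets of $\C$ extends to a homeomorphism of $\C$ \cite{KR}.
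\item[(F2)] Any countable dense subset of $\C$ is carried onto any other by a homeomorphism of $\C$ (see \cite{vM}).
\item[(F3)] If $D_0,D_1\subseteq\C$ are infinite discrete sets and $D_0'$ is homeomorphic to $D_1'$, then some homeomorphism from $\cl(D_0)$ to $\cl(D_1)$ carries $D_0$ onto $D_1$ \cite{Pel}.
\item[(F4)] Let $M,E\subseteq\C$ be countable and compact. If $E^{(\alpha)}$ is finite and nonempty and $|M^{(\alpha)}|\leq|E^{(\alpha)}|$, then $M$ embeds in $E$. This follows from the classification of such spaces by ordinals \cite{MS}.
\end{itemize}

\begin{lemma} \label{lem:ideals}
Let $\I$ be a proper invariant ideal on $\C$. Then $\I$ is codense, and exactly one row of Table \ref{tbl:class} applies to it. Moreover:
\begin{enumerate}
\item[(a)] in row $3$, $\I$ contains every countable set;
\item[(b)] in row $4$, $\I$ contains every countable nowhere dense set;
\item[(c)] in row $5$, $\I$ contains every discrete set;
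\item[(d)] in row $6$, there is a countable compact $E\notin\I$ such that $\I$ contains every discrete set $D$ for which some $D^{(m)}$, with $1\leq m<\omega$, embeds in $E$;
\item[(e)] in row $7$, $\I_n\subseteq\I$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any clopen set other than $\emptyset$ and $\C$ can be exchanged with its complement by a homeomorphism. So $\I$ is codense. If $\I$ contains a perfect set, then that set is nowhere dense, and every closed nowhere dense set embeds in it. By (F1), $\N\subseteq\I$, and we are in row 1 or 2. The other rows partition the thin ideals.

(a) The ideal contains a countable set that is dense in some clopen set other than $\emptyset$ and $\C$. By the exchange above, it contains a countable dense set $D$. For countable $A$, (F2) gives $A\cup D\in\I$.

(b) The ideal contains a nonempty countable set $D$ without isolated points. Its closure $P$ is perfect and nowhere dense. Let $A$ be countable and nowhere dense, and let $e$ embed $\cl(A)$ in $P$. By (F2), some homeomorphism of $P$ carries $D\cup e(A)$ onto $D$. So $\cl(A)$ has an embedding into $P$ that sends $A$ into $D$, and (F1) gives $A\in\I$.

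For the next two parts we use the following claim.
\begin{quote}
If $A\in\I$ is nonempty and scattered, $D$ is discrete, and $D'$ embeds in $A'$, then $D\in\I$.
\end{quote}
If $D$ is finite, this holds because $\I$ contains all singletons. Otherwise let $M\subseteq A'$ be a copy of $D'$. The isolated points of $A$ are dense in $A$, so for each $k\geq1$ some finite set of them lies within Hausdorff distance $1/k$ of $M$. The union $D_0$ of these finite sets is a discrete subset of $A$ with $D_0'=M$. Now (F3) and (F1) prove the claim.

(c) Take $A\in\I$ with uncountable closure. Then $A'$ includes a perfect set, so every $D'$ embeds in it.

(d) Take $A\in\I$ with $E=\cl(A)\notin\I$. Each set $E^{(k)}\setminus E^{(k+1)}$ is discrete, with limit points in $E'=A'$, and so belongs to $\I$ by the claim. Hence no finite derivative of $E$ is empty, and the last nonempty derivative $E^{(\alpha)}$ has $\alpha\geq\omega$. Suppose that $D^{(m)}$ embeds in $E$. Then $D'$ is countable and compact. Since $k+\alpha=\alpha$ for finite $k$,
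\[
|(D')^{(\alpha)}|=|(D^{(m)})^{(\alpha)}|\leq|E^{(\alpha)}|=|(A')^{(\alpha)}|.
\]
By (F4), $D'$ embeds in $A'$, and the claim applies.

(e) Clearly $\I_0\subseteq\I$. Suppose that $\I_n\subseteq\I$. As $\I\neq\I_n$, the ideal contains a countable compact set $E$ with $E^{(n)}\neq\emptyset$. The closure of any member of $\I_{n+1}$ splits into finitely many closed sets $M$ with $|M^{(n)}|\leq1$. Each of these embeds in $E$ by (F4), and so lies in $\I$ by (F1).
\end{proof}

\begin{lemma} \label{lem:thinsound}
In each row of Table \ref{tbl:class}, the system is sound for $(\C,\I)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sound}, only the new schemes need checking. The scheme (ND) holds when $\I\subseteq\N$. The formula $\phi\land\Box(\Diamond\phi\to\phi)$ holds at each isolated point of $\val{\phi}^{U}$, so $\gamma(\phi)$ holds throughout $U$ whenever $\val{\phi}^{U}$ is scattered. This gives (SE) and (SC).

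The set $\val{\Box\psi\land\Diamond\chi}^{U}$ is locally closed, that is, the intersection of an open set and a closed set. A locally closed set that is not scattered includes a perfect set. This gives (LS) for thin ideals. Finally, $\val{\rho_{k+1}}^{U}\subseteq(\val{\rho_k}^{U})'$, which gives (R$_n$) for $\I_n$.
\end{proof}

\subsection{Finite models}

Call a finite frame \textbf{suitable} for one of the thin rows if it meets the corresponding condition below.
\begin{center}
\begin{tabular}{ll}
Row 3 & Every proper cluster meets $Z$.\\
Row 4 & Every proper cluster meets $Z$, and every maximal point is in $Z$.\\
Row 5 & Every proper cluster is contained in $Z$.\\
Row 6 & No point of a proper cluster sees a null point.\\
Row 7 & Every proper cluster is contained in $Z$, and $Z$ is upward closed.\\
Row $8_n$ & As in row 7, and every chain of null points has at most $n$ elements.
\end{tabular}
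\end{center}
Each condition implies those listed above it, since $Z$ meets every maximal cluster of a frame. The next lemma uses variants of the standard filtration method \cite{CZ}.

\begin{lemma} \label{lem:finite}
Let $\Lambda$ be the system in one of the thin rows. Every $\Lambda$-consistent formula $\phi$ is true at some point of a model on a finite frame suitable for that row.
\end{lemma}

\begin{proof}
Let $(W,R,Z)$ be the canonical model of some $\Gamma\ni\phi$, and let $\Sigma_0$ be the set of subformulas of $\phi$. Choose a Boolean combination $\nu$ of members of $\Sigma_0$ that holds at $\Delta\in W$ exactly when no point of $Z$ agrees with $\Delta$ on $\Sigma_0$. Let $\nu^{*}$ be $\Diamond\nu$ in rows 7 and $8_n$, and $\nu$ in the other rows. Then $B\lnot\nu^{*}\in\Gamma$, using (RB) in the first case. So $Z\subseteq[\lnot\nu^{*}]\subseteq[\lnot\nu]$, and for $\psi\in\Sigma_0$,
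\begin{equation} \label{eq:belief}
B\psi\in\Gamma\quad\text{if and only if}\quad[\lnot\nu^{*}]\subseteq[\psi].
\end{equation}

Let $\Sigma$ consist of the subformulas of $\phi$ and of $\Box\lnot\nu$. The \emph{type} of $\Delta$ is $t(\Delta)=\Delta\cap\Sigma$. We also write $t$ for the formula that holds at exactly the points of type $t$. Let $b(t)$ be the set of formulas in $t$ that begin with $\Box$. In the models below, primitive propositions are evaluated by membership in the type.

\medskip\noindent\emph{Rows 3--7.} For each set $b$ of the form $b(t(\Delta))$, let $S_b=\{\Delta:b(t(\Delta))=b\}$. Choose $\Delta_b\in S_b$ so that the set $T_b$ of types occurring in
\[
Y_b=R[\Delta_b]\cap S_b
\]
is as small as possible. By minimality, each point of $Y_b$ sees points of $Y_b$ of every type in $T_b$.

Let $F$ be the set of types that occur in $W$. Put $t\leq t'$ when $t=t'$, or $b(t)\subsetneq b(t')$, or $t'\in T_{b(t)}$. This is a preorder. Each proper cluster is one of the sets $T_b$, and the maximal clusters are the $T_b$ with $b$ maximal under inclusion. Let $Z_F$ consist of the types that make $\nu^{*}$ false. Note that $B\lnot t\in\Gamma$ for every null type $t$. If $b$ is maximal, then $Y_b=R[\Delta_b]$ meets $Z$, so $T_b$ meets $Z_F$. Thus $(F,\leq,Z_F)$ is a frame.

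We claim that each formula in $\Sigma$ holds at $t$ exactly when it belongs to $t$. The induction step for $K$ is immediate, and the step for $B$ is \eqref{eq:belief}. If $\Box\psi\in t\leq t'$, then $\Box\psi\in t'$ and so $\psi\in t'$. If $\Box\psi\in\Sigma\setminus t$, then $\Delta_{b(t)}$ sees some $\Delta$ with $\psi\notin\Delta$, and $t\leq t(\Delta)$. This proves the claim, so $\phi$ holds at $t(\Gamma)$.

To check suitability, we use the following observation.
\begin{quote}
If $t\in T_b$, the formula $\chi$ holds throughout $Y_b$, and $\gamma(t\land\chi)$ holds throughout $W$, then $T_b=\{t\}$.
\end{quote}
Indeed, put $\theta=t\land\chi$. Applying $\gamma(\theta)$ at a point of $Y_b$ of type $t$, we find a point of $Y_b$ that satisfies $\Box(\Diamond\theta\to\theta)$. That point sees every type of $T_b$ within $Y_b$, and $\Diamond\theta$ holds throughout $Y_b$. So all those types equal $t$.

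We now consider the schemes in turn.
\begin{itemize}
\item Assume (SE). If $t\in T_b$ is null, then $\gamma(t)$ holds throughout $W$, so $T_b=\{t\}$. Hence proper clusters are contained in $Z_F$.
\item Assume (SC). If a null type lies above $T_b$, then $\Box\lnot\nu\notin b$, so $\Diamond\nu$ holds throughout $Y_b$. Since $B\lnot\nu\in\Gamma$, the observation applies with $\chi=\Diamond\nu$. So $T_b$ is not proper.
\item Assume (LS), and suppose that all of $T_b$ is null. Let $s_b$ be the conjunction of boxed and negated boxed formulas that defines $S_b$, and put
\[
\chi=s_b\land\Box\Bigl(s_b\to\bigvee T_b\Bigr).
\]
This formula holds throughout $Y_b$, and $B\lnot\chi\in\Gamma$. In $\mathsf{S4}$ a conjunction of negated boxed formulas is equivalent to its own diamond, so $\chi$ is equivalent to a formula $\Box\alpha\land\Diamond\beta$. By (LS) and the observation, $T_b$ is not proper.
\item Assume (ND). If $b$ is maximal and $t\in T_b$, then $\Box\Diamond t\in\Delta_b$. So $B\lnot t\notin\Gamma$, and $t\in Z_F$.
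\item In row 7, $Z_F$ consists of the types containing $\Box\lnot\nu$, and so is upward closed.
\end{itemize}

\noindent\emph{Row $8_n$.} Put $k(\Delta)=0$ if $\Diamond\nu\notin\Delta$. Otherwise let $k(\Delta)$ be the greatest length $k$ of a sequence $\Delta=\Delta_1R\cdots R\Delta_k$ in $[\Diamond\nu]$ whose consecutive members have different types. This length is at most $n$. For in a sequence of length $n+1$ we could choose formulas separating consecutive members and obtain $\rho_n\in\Delta_1$ with $\psi=\Diamond\nu$, contrary to (R$_n$).

Let $F$ consist of the pairs $(t(\Delta),k(\Delta))$, and let $Z_F$ consist of those with second coordinate $0$. Put $(t,k)\leq(t',k')$ when the pairs are equal, or when $b(t)\subseteq b(t')$ and either $k'<k$ or $k'=0$. This is a preorder. It gives a frame, because each $\Delta$ sees a point of $Z$ and $k$ vanishes on $Z$. The frame is suitable for row $8_n$ by its definition.

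The induction on $\Sigma$ is as before, except when $\Box\psi\notin t(\Delta)$. In that case take $\Delta'\in R[\Delta]$ with $\psi\notin\Delta'$. If the two types agree, then the pair of $\Delta$ itself refutes $\psi$. Otherwise $k(\Delta')<k(\Delta)$ or $k(\Delta')=0$, so the pair of $\Delta'$ lies above that of $\Delta$ and refutes $\psi$.
\end{proof}

\subsection{Realizing finite models}

The recursion in the next proof is the familiar one for mapping Cantor space onto a finite preorder. The additional work lies in controlling which fibers belong to $\I$.

\begin{lemma} \label{lem:real}
Let $\I$ be a thin invariant ideal on $\C$. Every model on a finite frame suitable for its row has a realization in $(\C,\I)$.
\end{lemma}

\begin{proof}
Let the frame be $(F,\leq,Z)$. It suffices to find a surjection $g\colon\C\to F$ such that, for each $w\in F$,
\begin{equation} \label{eq:closure}
\cl(g^{-1}(w))=g^{-1}\{w':w'\leq w\},
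\end{equation}
and such that $g^{-1}(w)\in\I$ exactly when $w$ is null.

Call $u\in F$ \emph{eligible} if it lies in $Z$ or is alone in its cluster. Every cluster has an eligible point. Given an eligible $u$ and a nonempty clopen set $P$, a \emph{core} is a set $N\subseteq P$ of the following kind. If $u$ is maximal, then $N=P$. Otherwise $N$ is nonempty, closed, and nowhere dense, and it must be perfect if the cluster of $u$ is proper. A core is \emph{standard} if it is a singleton whenever these requirements allow that.

For each such $u$, $P$, and $N$, we define a map from $P$ onto $\{w:u\leq w\}$, by recursion on the number of clusters above $u$. Give the other members of the cluster of $u$ disjoint countable dense subsets of $N$, and send the rest of $N$ to $u$. If $u$ is not maximal, partition $P\setminus N$ into its maximal basic cylinders, which we call \emph{pieces}. Since $N$ is closed and nowhere dense, every cylinder that meets $N$ includes infinitely many pieces. We can therefore label the pieces with eligible points from the clusters strictly above $u$, so that each of the countably many cylinders meeting $N$ includes a piece labeled from each such cluster. On each piece, use the map for its label, with a standard core.

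By induction, preimages of upward closed sets are open, and every point sent to $w'$ lies in the closure of the fiber of $w$ whenever $w'\leq w$. Thus \eqref{eq:closure} holds on $P$. In particular, the fiber of a nonmaximal point is nowhere dense, since every nonempty open set meets the fiber of a maximal point.

Now partition $\C$ into nonempty clopen sets $P_u$, one for each eligible $u$, and define $g$ on $P_u$ by this recursion. Use a standard core if $u$ is null or maximal. If $u\in Z$ is not maximal, use a perfect core, with one exception: in row 6, if $u$ sees a null point, use a copy of the set $E$ from Lemma \ref{lem:ideals}(d). This is allowed because such a $u$ is alone in its cluster. The map $g$ is onto and satisfies \eqref{eq:closure}.

Let $u\in Z$. Its fiber includes either a perfect set with countably many points removed, or a copy of $E$. In the first case it includes a perfect set, and so lies outside the thin ideal $\I$. In the second case it lies outside $\I$ by (F1).

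Let $w$ be a null point in a proper cluster. This happens only in rows 3 and 4. As $w$ is not eligible, its fiber is a countable union of countable sets. In row 4 the fiber is also nowhere dense, because $w$ is not maximal. It belongs to $\I$ by Lemma \ref{lem:ideals}(a) or (b).

Finally, let $w$ be null and alone in its cluster. Then $w$ is not maximal. Each point of its fiber is the singleton core of a clopen set that contains no other point of the fiber. So the fiber is discrete, which settles rows 3, 4, and 5.

In the remaining rows, it is enough to consider the part of the fiber in a single $P_u$, where we may assume $u\leq w$. Write $D_s=g^{-1}(s)\cap P_u$, and let $N$ be the core used for $P_u$. Every $s\leq w$ is nonmaximal and alone in its cluster. Hence $D_u=N$, and for every other $s\leq w$ the set $D_s$ is discrete, so that \eqref{eq:closure} gives
\[
D_s'=\bigcup_{s'<s}D_{s'}.
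\]
Let $k$ be the greatest number of points in a chain ending at $w$. By induction along such chains, $D_w^{(k)}\subseteq N'$. In rows 7 and $8_n$, the point $u$ is null, so $N$ is a singleton and $D_w\in\I_k$. This suffices, by Lemma \ref{lem:ideals}(e) in row 7, and because $k\leq n$ in row $8_n$. In row 6, $N$ is a singleton or a copy of $E$, so $D_w\in\I$ by Lemma \ref{lem:ideals}(d).
\end{proof}

\subsection{Completeness and compactness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:ideals} gives the division into rows, and Lemma \ref{lem:thinsound} gives soundness. Completeness in the thin rows follows from Lemmas \ref{lem:finite}, \ref{lem:real}, and \ref{lem:truth}.

\medskip\noindent\emph{Strong completeness.} Row 2 is an instance of Theorem \ref{thm:polish}(3). For rows 1 and $8_0$ we use a theorem of Goldblatt and Hodkinson \cite{GH}: every $\EL$-consistent set of formulas without $B$ is satisfiable in each nonempty zero-dimensional metric space without isolated points, with $K$ ranging over the whole space. The system in row 1 proves $B\phi\leftrightarrow K\Diamond\Box\phi$. The system in row $8_0$ proves $B\phi\to\phi$, and hence $B\phi\leftrightarrow K\phi$ by (sPI) and (KB). In each case we eliminate $B$ and apply that theorem.

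\medskip\noindent\emph{Failure of compactness.} In rows 3--7, consider
\[
\{p_0,\;B\lnot\Diamond q\}\;\cup\;\{K(p_i\to(q\land\lnot p_{i+1}\land\Diamond p_{i+1})):i\geq0\}.
\]
Each finite subset is satisfied on a finite chain whose top point is its only point in $Z$: make $p_i$ true at the $i$th null point and $q$ true at all null points. This frame is suitable for all five rows, so the set is finitely satisfiable by Lemma \ref{lem:real}. Suppose that the whole set held at $(x,U)$. Then $\bigcup_i\val{p_i}^{U}$ would be a nonempty subset of $\val{\Diamond q}^{U}$ without isolated points. But $\val{\Diamond q}^{U}$ would be a locally closed member of a thin ideal, and hence scattered. (This example is adapted from the one used for tangled closure in \cite[Section 3]{GH}.)

In row $8_n$ with $n\geq1$, use primitive propositions $p_{j,i}$ for $j\geq0$ and $1\leq i\leq n$. Take the formulas
\[
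B\lnot q,\qquad \M p_{j,1},\qquad K(p_{j,i}\to\Diamond p_{j,i+1})\quad(i<n),\qquad K(p_{j,n}\to q),
\]
together with $K\lnot(p_{j,i}\land p_{j',i'})$ for all $(j,i)\neq(j',i')$. Each finite subset is satisfied on a suitable frame made of finitely many chains of $n$ null points below one point of $Z$. If the whole set held at $(x,U)$, the $(n-1)$st derivative of $\val{q}^{U}$ would be infinite. Its $n$th derivative would then be nonempty, since $\C$ is compact. This contradicts $B\lnot q$.

\medskip\noindent\emph{The logics are distinct.} Take $U=\C$. The scheme (CB) fails in every thin row, because a nowhere dense perfect set is the boundary of an open set. The scheme (ND) holds in row 1 and from row 4 onward, but a somewhere dense member of $\I$ refutes it in rows 2 and 3.

If $p$ denotes a nonempty countable set without isolated points, then $\gamma(p)$ fails at each of its points. So (SE) fails in row 4 and holds from row 5 onward, while (SC) fails in row 5 and holds from row 6 onward. The scheme (RB) fails in row 6 and holds in rows 7 and $8_n$. Finally, a chain of $n+1$ null points below one point of $Z$ refutes (R$_n$), and is suitable for row 7 and for each row $8_m$ with $m>n$.
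\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
Conditions (1) and (2) are equivalent by Theorem \ref{thm:main}(1). Conditions (1) and (3) are equivalent by Proposition \ref{pro:def}. By Theorem \ref{thm:main}(2), compactness holds exactly when $\I$ is in row 1 or row 2. The scheme (RB) holds in row 1. It fails in row 2, where the closure of some member of $\I$ has nonempty interior.
\end{proof}

\section{Conclusion and Discussion} \label{sec:dis}

Responsible belief and confident belief turn out to distinguish four familiar kinds of smallness. Nowhere dense sets validate both principles, meager sets only the second, sets with null closure only the first, and null sets neither. By Theorems \ref{thm:BO} and \ref{thm:polish}, no further axioms are needed in any of the four cases. In particular, reading Stalnaker's subjective certainty as probability one, for a prior of full support, preserves weak factivity but gives up responsible belief.

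Among the invariant notions on Cantor space, responsible belief alone does not determine the semantics. An agent who disregards only finite sets satisfies it, and so does one who disregards the sets with countable closure. The logics of such agents are finitely axiomatizable, but they are not compact. Once compactness is required, responsible belief must be either knowledge or the belief of \cite{BO}.

The full classification has been proved here only for Cantor space, and its proof makes essential use of clopen partitions. We have not classified the invariant ideals on the real line or on higher-dimensional spaces. There one must also take into account whether, and into how many parts, a negligible set can separate its neighborhoods.

\begin{thebibliography}{99}

\bibitem{BBF} A.~Baltag, N.~Bezhanishvili \& S.~Fern\'andez Gonz\'alez (2019): \emph{The McKinsey--Tarski theorem for topological evidence logics}. In: Proc.\ of WoLLIC 2019, Springer.

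\bibitem{BBOS} A.~Baltag, N.~Bezhanishvili, A.~\"Ozg\"un \& S.~Smets (2016): \emph{Justified belief and the topology of evidence}. In: Proc.\ of WoLLIC 2016, Springer, pp.~83--103.

\bibitem{BFD} G.~Bezhanishvili \& D.~Fern\'andez-Duque (2024): \emph{The Baire closure and its logic}. Journal of Symbolic Logic 89.

\bibitem{BGL} G.~Bezhanishvili, D.~Gabelaia \& J.~Lucero-Bryan (2015): \emph{Modal logics of metric spaces}. Review of Symbolic Logic 8, pp.~178--191.

\bibitem{BMM} G.~Bezhanishvili, R.~Mines \& P.~J.~Morandi (2003): \emph{Scattered, Hausdorff-reducible, and hereditarily irresolvable spaces}. Topology and its Applications 132, pp.~291--306.

\bibitem{BO} A.~Bjorndahl \& A.~\"Ozg\"un (2017): \emph{Logic and topology for knowledge, knowability, and belief (extended abstract)}. In: Proc.\ of TARK 2017, arXiv:1707.09978. Full version: arXiv:1612.02055.

\bibitem{CZ} A.~Chagrov \& M.~Zakharyaschev (1997): \emph{Modal Logic}. Oxford University Press.

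\bibitem{FD} D.~Fern\'andez-Duque (2010): \emph{Absolute completeness of $\mathsf{S4}_u$ for its measure-theoretic semantics}. In: Advances in Modal Logic 8, College Publications.

\bibitem{GH} R.~Goldblatt \& I.~Hodkinson (2020): \emph{Strong completeness of modal logics over 0-dimensional metric spaces}. Review of Symbolic Logic 13, arXiv:1905.03477.

\bibitem{KR} B.~Knaster \& M.~Reichbach (1953): \emph{Notion d'homog\'en\'eit\'e et prolongements des hom\'eomorphies}. Fundamenta Mathematicae 40, pp.~180--193.

\bibitem{Kre} P.~Kremer (2013): \emph{Strong completeness of S4 for any dense-in-itself metric space}. Review of Symbolic Logic 6, pp.~545--570.

\bibitem{Lan} T.~Lando (2012): \emph{Completeness of S4 for the Lebesgue measure algebra}. Journal of Philosophical Logic 41, pp.~287--316.

\bibitem{MS} S.~Mazurkiewicz \& W.~Sierpi\'nski (1920): \emph{Contribution \`a la topologie des ensembles d\'enombrables}. Fundamenta Mathematicae 1, pp.~17--27.

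\bibitem{MT} J.~C.~C.~McKinsey \& A.~Tarski (1944): \emph{The algebra of topology}. Annals of Mathematics 45, pp.~141--191.

\bibitem{vM} J.~van Mill (2001): \emph{The Infinite-Dimensional Topology of Function Spaces}. North-Holland.

\bibitem{Pel} A.~Pe\l czy\'nski (1965): \emph{A remark on spaces $2^X$ for zero-dimensional $X$}. Bulletin de l'Acad\'emie Polonaise des Sciences 13, pp.~85--89.

\bibitem{Stal} R.~Stalnaker (2006): \emph{On logics of knowledge and belief}. Philosophical Studies 128, pp.~169--199.

\end{thebibliography}

\end{document}
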